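\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\cL{{\mathcal L}}
\def\cF{{\mathcal F}}
\def\tg{{\widetilde g}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\TR}{TR}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Flat tori and laminations]{Flat tori and the Lefschetz trace formula for laminated spaces with $p$-adic transversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the framework of Deninger's programme, Leichtnam proved a Lefschetz trace formula for a flow on a foliated space $S=(\cL\times\R^{+*})/q^\Z$, where $\cL$ is locally the product of a disk and $\Z_p^m$. The formula has the shape of the explicit formula for a curve over $\F_q$, and the eigenvalues in degree one have real part $\frac12$. We give a short elementary proof of this theorem. The hypotheses force $\cL$ to be an inverse limit of flat tori. Liouville's theorem then gives the harmonic forms, a lattice index counts the closed orbits, and Poisson summation compares the two.

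Three of the original hypotheses are not needed. The proof also shows that a curve whose closed points are modelled by such a flow must have genus one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Deninger has proposed to read the explicit formulas of number theory as Lefschetz trace formulas for flows on foliated spaces, with closed orbits in the role of primes (see \cite{De01}). Let $Y$ be a smooth projective curve of genus $g_Y$ over $\F_q$. For $\alpha\in C_c^\infty(\R,\R)$ put
$$
\Phi(s)=\int_\R\alpha(t)e^{ts}\,dt .
$$
The explicit formula for $Y$ says that the sum of $\Phi$ over the poles of $\zeta_Y$, minus its sum over the zeroes, is
$$
(2-2g_Y)\,\alpha(0)\log q+\sum_w\sum_{k\ge1}\log Nw\,\bigl(Nw^{-k}\alpha(-k\log Nw)+\alpha(k\log Nw)\bigr),
$$
where $w$ runs over the closed points of $Y$. When $Y$ is an elliptic curve, Deninger \cite{De02} constructed a flow whose trace formula is this identity.

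Leichtnam \cite{Le06} extracted from that example four Assumptions on a laminated space $\cL$ with $p$-adic transversal. His main result \cite[Theorem 2]{Le06} is a trace formula of the above shape for the associated flow. His proof introduces a transverse $p$-adic Laplacian and its Sobolev spaces. It then adapts the leafwise Hodge decomposition and the heat equation method of \'Alvarez L\'opez and Kordyukov \cite{AK01,AK02}, and ends with a computation of Guillemin--Sternberg type at each closed orbit. We know of no other proof.

Our purpose is to prove the same theorem (Theorem \ref{Thm:trace} below) without this analysis. The argument rests on three observations.

1) The generator of $q^\Z$ multiplies the leafwise metric by $q$, so it divides the curvature by $q$. As $\cL$ is compact, the leaves are flat. Collapsing the transversal balls of radius $p^{-k}$ therefore turns $\cL$ into a torus $X_k$.

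2) By Liouville's theorem, the leafwise harmonic forms on $\cL$ are spanned by $1$, $dz$, $d\bar z$ and $dz\wedge d\bar z$. The first return map $F$ of the flow multiplies them by $1$, $\xi$, $\bar\xi$ and $q$, where $|\xi|^2=q$.

3) For large $k$, the map $F^n$ descends to $X_k$ and has $|\xi^n-1|^2$ fixed points there. These fixed points lift uniquely to $\cL$.

After Poisson summation, the trace formula is then the identity
\begin{equation}\label{eq:key}
1-\xi^n-\bar\xi^{\,n}+q^n=|\xi^n-1|^2,\qquad n\in\Z .
\end{equation}
No fixed point theorem of Lefschetz type is invoked, and no result of \cite{Le06} is used. It was left open in \cite{Le06} whether the Assumptions have examples of genus at least two. The proof shows that, for spaces with a dense leaf, they do not (see also Corollary \ref{Cor:genus}).

Let us say which ideas are borrowed. The closest work is Deninger's \cite{De02}. For an elliptic curve it contains the Fourier basis of harmonic forms (Theorem 3.1), the count $|\xi^n-1|^2$ (proof of Proposition 3.3), and the remark that Poisson summation yields the trace formula (after Corollary 3.4). Deninger also proved a trace formula for suspensions of solenoids built from a self-covering of a manifold \cite[Theorem 5.9]{De01}. In both cases the solenoid and its endomorphism are given in advance. The Fourier basis appears again in \cite[Section 5.2]{Le06}, and the reduction to the map $F$ is credited to \'Alvarez L\'opez in \cite[Section 5.3]{Le06}. The presentation of laminations as inverse limits of manifolds goes back to McCord \cite{McC65}; see Clark and Hurder \cite{CH13} for a general theorem. That a strict homothety forces flatness is a classical idea \cite[Chapter VI, \S3]{KN63}. What we add is the derivation of 1), 2) and 3) from Leichtnam's Assumptions.

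\section{The case of an elliptic curve}

We recall Deninger's example \cite{De02} as a guide; the proof does not depend on it. Lifting an elliptic curve over $\F_q$ together with its Frobenius gives a lattice $\Gamma\subset\C$ and a number $\xi$ with $\xi\Gamma\subset\Gamma$ and $|\xi|^2=q$. One sets
$$
\cL=\frac{\C\times{\rm T}\Gamma}{\Gamma},\qquad {\rm T}\Gamma=\varprojlim\Gamma/\xi^n\Gamma ,
$$
and lets $q$ act through multiplication by $\xi$. For $n\geq1$, the left side of \eqref{eq:key} is the alternating trace of $\xi^n$ on forms with constant coefficients. The right side is the number of fixed points of $\xi^n$ on $\C/\Gamma$. It is also their number on $\cL$, because $1-\xi^n$ is invertible on ${\rm T}\Gamma$. In Section \ref{Section:geom} we recover these features from the Assumptions alone.

\section{The foliated space $(S,\cF,g,\phi^t)$ and its trace formula}

The definition and the Assumptions below are those of \cite[Section 3]{Le06}. For $M\in{\rm M}_m(\Z_p)$ we write $\Jac M=|\det M|_p$. Thus $\Jac M=1$ means that $M\in{\rm GL}_m(\Z_p)$.

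\begin{definition}\label{def:L}
Throughout, $\cL$ is a compact Hausdorff space with a finite atlas $f_i:A_i\to U_i\times\Z_p^m$, where $m\ge1$ and the $U_i$ are open disks of $\C$. The overlaps have the form $f_j(A_i\cap A_j)=\Omega_{i,j}\times\Z_p^m$, and
$$
f_i\circ f_j^{-1}(z,\theta)=(H(z),M\theta+B)
$$
with $H$ holomorphic, $M\in{\rm GL}_m(\Z_p)$ and $B\in\Z_p^m$. The leaves of $\cL$ are its path components. They are Riemann surfaces.
\end{definition}

(i) The group $q^\Z$ acts on $\cL$ by homeomorphisms; we write $\sigma(l)=q\cdot l$. In the charts, $\sigma$ reads $(Z(z),M_q\theta+b_q)$ on its domain of definition, with $Z$ holomorphic, $M_q\in{\rm M}_m(\Z_p)$, $b_q\in\Z_p^m$ and $\Jac M_q=1/q$.

\smallskip
(ii) The leaves carry a smooth K\"ahler metric $\tg$ which is independent of $\theta$ in each chart and satisfies $\sigma^*\tg=q\,\tg$.

\smallskip
(iii) A family $(\psi_x^t)_{t\in\R,\,x>0}$ of diffeomorphisms of $\cL$ is given. Locally in $(t,x,l)$ it reads $(R_x^t(z),M_1\theta+b_1)$, where $R^t_x$ is a smooth family of holomorphic maps, $M_1\in{\rm GL}_m(\Z_p)$ and $b_1\in\Z_p^m$. It satisfies
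\begin{equation}\label{eq:cocycle}
\psi^t_{qx}\circ\sigma=\sigma\circ\psi^t_x,\qquad
\psi^{t'}_{xe^{-t}}\circ\psi^t_x=\psi^{t+t'}_x ,
\end{equation}
and in particular $\psi_x^0={\rm Id}$. Put
$$
F=\psi_q^{\log q}\circ\sigma .
$$
If $n\ge1$ and $F^n$ fixes a point $f_j^{-1}(z_0,\theta_0)$, then for $z$ near $z_0$ and $\theta\in\Z_p^m$ the map $F^n$ reads $(Z_n(z),Q_n\theta+b_n)$. Here $Z_n$ is holomorphic, $Q_n\in{\rm M}_m(\Z_p)$, and
\begin{equation}\label{eq:jac}
\Jac Q_n=q^{-n},\qquad \Jac({\rm Id}-Q_n)=1 .
\end{equation}

(iv) Let $\mathcal H^1_\cL$ be the space of continuous real $1$-forms on $\cL$ which are harmonic along the leaves. Its elements are independent of $\theta$ in each chart.

\medskip
Let $S$ be the quotient of $\cL\times\R^{+*}$ by the map $(l,x)\mapsto(\sigma l,qx)$. The leaves of the foliation $\cF$ of $S$ are the images of the sets $\mathcal C\times\{x\}$, with $\mathcal C$ a leaf of $\cL$. By \eqref{eq:cocycle}, the formula
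$$
\phi^t[l,x]=[\psi_x^t(l),xe^{-t}]
$$
defines a flow on $S$. Denote by $\lambda_\tg$ the area form of $\tg$, and by $\mu_\cL$ the transverse measure given in the charts by the Haar measure of $\Z_p^m$. The map $\sigma$ multiplies $\tg$ by $q$ and $\mu_\cL$ by $1/q$. Hence
$$
g=x^{-1}\tg,\qquad \Lambda=\mu_\cL\,dx,\qquad \mu=\lambda_\tg\,\mu_\cL\,\frac{dx}{x}
$$
define a leafwise metric, a transverse measure and a measure on $S$.

For $0\le j\le2$, consider the complex leafwise $j$-forms on $S$ whose derivatives of all orders in $(\Re z,\Im z,x)$ are continuous. Let $\mathcal H^j_\tau$ be the subspace of those which are harmonic along the leaves. Let $H^j_\tau$ be its completion for the $L^2$ scalar product defined by $g$ and $\mu$, and let $\pi^j_\tau$ be the orthogonal projection onto it. One writes $e^{t\Theta_j}=\pi^j_\tau\circ(\phi^t)^*$ on $H^j_\tau$. We shall see that $(\phi^t)^*$ preserves $\mathcal H^j_\tau$, so the projection plays no role.

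Finally, $\chi_\Lambda(\cF)=\beta_0-\beta_1+\beta_2$ is Connes's Euler characteristic \cite{Co94}. The finite number $\beta_j$ is the $\Lambda$-dimension of the field of $L^2$ harmonic $j$-forms on the holonomy coverings of the leaves.

\begin{theorem}\label{Thm:trace}
Suppose that {\rm (i)}, {\rm (ii)} and {\rm (iii)} hold and that $\cL$ has a dense leaf. Then {\rm (iv)} holds, $\dim\mathcal H^1_\cL=2$, and there are $\rho_1,\rho_2\in\C$ such that the following is true for every $\alpha\in C_c^\infty(\R,\R)$.

\noindent{\rm 1]} The operators $T_j=\int_\R\alpha(t)e^{t\Theta_j}dt$ are trace class on $H^j_\tau$, and
$$
\TR T_0=\sum_{\nu\in\Z}\Phi\Bigl(\frac{2i\pi\nu}{\log q}\Bigr),\qquad
\TR T_2=\sum_{\nu\in\Z}\Phi\Bigl(1+\frac{2i\pi\nu}{\log q}\Bigr),
$$
$$
\TR T_1=\sum_{r=1}^{2}\sum_{\nu\in\Z}\Phi\Bigl(\rho_r+\frac{2i\pi\nu}{\log q}\Bigr).
$$

\noindent{\rm 2]} $\Re\rho_1=\Re\rho_2=\frac12$.

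\noindent{\rm 3]} With $\gamma$ running over the primitive closed orbits of $\phi^t$, and $l(\gamma)$ the length of $\gamma$,
$$
\sum_{j=0}^2(-1)^j\TR T_j=\chi_\Lambda(\cF)\,\alpha(0)+\sum_\gamma\sum_{k\ge1}l(\gamma)\Bigl(e^{-kl(\gamma)}\alpha(-kl(\gamma))+\alpha(kl(\gamma))\Bigr).
$$
Moreover $\chi_\Lambda(\cF)=0$.
\end{theorem}

\begin{remark}
Theorem 2 of \cite{Le06} consists of 1], 2] and the formula in 3], with $\dim\mathcal H^1_\cL$ numbers $\rho_r$. It has three further hypotheses: Assumption (iv), the non-degeneracy of the closed orbits, and the condition that the von Neumann algebra of $\cL$ be a factor. So it is contained in Theorem \ref{Thm:trace}. (The $\rho_r$ only matter modulo $\frac{2i\pi}{\log q}\Z$, and can be chosen distinct.)
\end{remark}

The next statement answers part 1] of \cite[Open Question 2]{Le06} in the negative for every genus other than one.

\begin{corollary}\label{Cor:genus}
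Keep the hypotheses of Theorem \ref{Thm:trace}. Let $Y$ be a smooth projective absolutely irreducible curve over $\F_q$. If there is a bijection $w\mapsto\gamma_w$ from the closed points of $Y$ to the primitive closed orbits of $\phi^t$ with $l(\gamma_w)=\log Nw$, then $Y$ has genus one.
\end{corollary}

\section{Geometric results on $\cL$}\label{Section:geom}

From now on the hypotheses are those of Theorem \ref{Thm:trace}.

\subsection{A tower of flat tori}

For $k\ge0$, call \emph{$k$-ball} a subset of $\cL$ of the form
$$
f_i^{-1}\bigl(\{z\}\times(\theta+p^k\Z_p^m)\bigr).
$$
By Definition \ref{def:L}, a $k$-ball which meets $A_j$ lies in $A_j$ and has the same form in the chart $f_j$. So the $k$-balls partition $\cL$. Let $\pi_k:\cL\to X_k$ be the quotient map. A decreasing sequence of $k$-balls, $k\to\infty$, has exactly one common point, so as a set
\begin{equation}\label{eq:lim}
\cL=\varprojlim X_k .
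\end{equation}

\begin{proposition}\label{Prop:tori}
Each $X_k$ is a complex torus, on which $\tg$ induces a flat metric.
\end{proposition}

\begin{proof}
The sets $\pi_k(A_i)\simeq U_i\times(\Z/p^k\Z)^m$ give a holomorphic atlas of $X_k$. Distinct $k$-balls are disjoint and compact, and every neighborhood of a $k$-ball contains an open union of $k$-balls around it. Hence $X_k$ is Hausdorff. It is compact and connected because $\cL$ is, connectedness coming from the dense leaf. By (ii), $\tg$ descends to the Riemann surface $X_k$.

The leafwise curvature $K$ of $\tg$ is continuous on $\cL$, hence bounded. From $\sigma^*\tg=q\,\tg$ we get $K\circ\sigma=K/q$. Since $\sigma$ is onto, $\sup|K|=\sup|K|/q$, and so $K=0$. It remains to recall the classical fact that a compact connected Riemann surface with a flat conformal metric is isometrically biholomorphic to the quotient of $\C$ by a lattice.
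\end{proof}

Fix such an identification $X_0=\C/\Gamma_0$. We write $\omega$ for the pull-back of $dz$ to $\cL$, and also to each $X_k$. It is holomorphic along the leaves, and $\tg=|\omega|^2$. Integrating $\omega$ from a base point identifies $X_k$ with a torus $\C/\Gamma_k$ on which $\omega=dz$.

\subsection{Harmonic forms on $\cL$}

Put
$$
E_0=\{1\},\qquad E_1=\{\omega,\bar\omega\},\qquad E_2=\{\omega\wedge\bar\omega\}.
$$
The set $E_j$ is an orthogonal frame for the complex leafwise $j$-forms, parallel along the leaves.

\begin{lemma}\label{lem:harm}
{\rm 1]} The continuous leafwise harmonic $j$-forms on $\cL$ are the linear combinations of $E_j$ with constant coefficients.

\noindent{\rm 2]} There is $\xi\in\C$ with $|\xi|^2=q$ and $\sigma^*\omega=\xi\omega$.

\noindent{\rm 3]} For all $t$ and $x$ one has $(\psi^t_x)^*\omega=\omega$. In particular $F^*\omega=\xi\omega$.
\end{lemma}

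\begin{proof}
1] A leaf meets $\pi_0^{-1}(\pi_0(A_i))=A_i$ in a disjoint union of disks $f_i^{-1}(U_i\times\{\theta\})$, each mapped biholomorphically onto $\pi_0(A_i)$. So every leaf is a covering of $X_0$, and is itself covered by $\C$. A continuous leafwise harmonic function on $\cL$ is bounded. It is therefore constant on each leaf by Liouville's theorem, and constant on $\cL$ because some leaf is dense. This is the case $j=0$. The other cases follow, since in a flat coordinate the Laplacian acts coefficient by coefficient.

2] Write $\sigma^*\omega=u\,\omega$. The function $u$ is continuous and leafwise holomorphic, so it is a constant $\xi$ by 1]. Assumption (ii) gives $|\xi|^2=q$.

3] Fix $x$. The continuous map
$$
\R\times\cL\to\C/\Gamma_0,\qquad (t,l)\mapsto\pi_0(\psi^t_x(l))-\pi_0(l)
$$
vanishes for $t=0$. By homotopy lifting, it lifts to a continuous map $c:\R\times\cL\to\C$. Each $c(t,\cdot)$ is leafwise holomorphic, hence constant by 1]. Its leafwise differential is $(\psi^t_x)^*\omega-\omega$, which is therefore zero.
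\end{proof}

By 1], $\mathcal H^1_\cL$ has the basis $\Re\omega,\Im\omega$. These forms come from $X_0$, so Assumption (iv) holds.

\subsection{Periodic points of $F$}

\begin{proposition}\label{Prop:count}
For every $n\ge1$, the map $F^n$ has exactly $|\xi^n-1|^2$ fixed points in $\cL$.
\end{proposition}

\begin{proof}
By (i) and (iii), each point of $\cL$ has a neighborhood $f_j^{-1}(D\times(\theta_0+p^r\Z_p^m))$ on which $F$ reads $(Z(z),M\theta+b)$, with $Z$ holomorphic and $M\in{\rm M}_m(\Z_p)$. Cover $\cL$ by finitely many of them, and let $k_0$ be the largest exponent $r$ that occurs. For $k\ge k_0$, each $k$-ball lies in one of these neighborhoods, so $F$ sends it into a $k$-ball. Thus $F$ induces holomorphic maps $F_k:X_k\to X_k$ for $k\ge k_0$.

Since $F_k^*\omega=\xi\omega$, we have $F_k(z)=\xi z+c_k$ on $\C/\Gamma_k$, with $\xi\Gamma_k\subset\Gamma_k$. As $\xi^n\ne1$, the set $P_k=\Fix(F_k^n)$ is a fibre of the surjective endomorphism $\xi^n-1$ of $\C/\Gamma_k$. Hence
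$$
\#P_k=[\Gamma_k:(\xi^n-1)\Gamma_k]=|\xi^n-1|^2 ,
$$
independently of $k$. By \eqref{eq:lim}, $\Fix(F^n)=\varprojlim P_k$. So it suffices to show that the maps $P_{k+1}\to P_k$ are injective, for they are then bijective.

An inverse limit of non-empty finite sets is non-empty, so $F^n$ has a fixed point $o=f_j^{-1}(z_0,\theta_0)$. Take $\pi_k(o)$ as the origin of $X_k$ for every $k$. Then $F_k^n$ and $X_{k+1}\to X_k$ are holomorphic maps of tori preserving the origin, that is, homomorphisms. So $P_{k+1}\to P_k$ is a homomorphism of groups.

An element of its kernel is a $(k+1)$-ball which is sent into itself by $F^n$ and lies in the $k$-ball of $o$. In the chart $f_j$, write it as $\{z_0\}\times(\theta_0+u+p^{k+1}\Z_p^m)$. By (iii), $F^n$ sends $(z_0,\theta_0+u)$ to $(z_0,\theta_0+Q_nu)$. Therefore
$$
({\rm Id}-Q_n)u\in p^{k+1}\Z_p^m .
$$
By \eqref{eq:jac}, ${\rm Id}-Q_n\in{\rm GL}_m(\Z_p)$, so $u\in p^{k+1}\Z_p^m$. The ball thus contains $o$, and the kernel is trivial.
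\end{proof}

\section{Proof of Theorem \ref{Thm:trace}}

\subsection{Proof of parts 1] and 2]}\label{subsection:spec}

Choose $\rho_1$ with $q^{\rho_1}=\xi$, and let $\rho_2=\overline{\rho_1}$. Both have real part $\frac12$ because $|\xi|^2=q$. This is part 2].

For $\eta=1,\ \omega,\ \bar\omega,\ \omega\wedge\bar\omega$, put respectively $\rho(\eta)=0,\ \rho_1,\ \rho_2,\ 1$. For $\eta\in E_j$ we have $\sigma^*\eta=q^{\rho(\eta)}\eta$ and $\Re\rho(\eta)=j/2$. Consequently
$$
\widehat\eta=x^{-\rho(\eta)}\eta
$$
descends to $S$, and its length for $g=x^{-1}\tg$ is a non-zero constant. The $\widehat\eta$, $\eta\in E_j$, form an orthogonal frame on $S$, parallel along the leaves.

Apply Lemma \ref{lem:harm}.1] for each fixed $x$. It shows that $\mathcal H^j_\tau$ consists of the sums $\sum_{\eta\in E_j}a_\eta(x)\widehat\eta$, where the $a_\eta$ are smooth functions on the circle $\R^{+*}/q^\Z$. The measure $\mu$ projects to a multiple of $dx/x$ on this circle. By Fourier series, the forms
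$$
x^{-s}\eta,\qquad \eta\in E_j,\quad s\in\rho(\eta)+\frac{2i\pi}{\log q}\Z,
$$
are an orthogonal basis of $H^j_\tau$. By Lemma \ref{lem:harm}.3], $(\phi^t)^*$ preserves $\mathcal H^j_\tau$ and
$$
(\phi^t)^*(x^{-s}\eta)=(xe^{-t})^{-s}\,(\psi^t_x)^*\eta=e^{ts}\,x^{-s}\eta .
$$
So $T_j$ is diagonal in this basis, with eigenvalues $\Phi(s)$. Since $\alpha\in C_c^\infty$, the function $\Phi$ decreases rapidly on vertical lines. Hence $T_j$ is trace class and its trace is the sum of these eigenvalues. This is part 1].

\subsection{Proof of part 3]}

For $\rho\in\C$, Poisson summation applied to $\alpha(t)e^{\rho t}$ gives
$$
\sum_{\nu\in\Z}\Phi\Bigl(\rho+\frac{2i\pi\nu}{\log q}\Bigr)=\log q\sum_{n\in\Z}q^{n\rho}\,\alpha(n\log q).
$$
Take $\rho=0,\rho_1,\rho_2,1$ and use \eqref{eq:key}:
$$
\sum_{j=0}^2(-1)^j\TR T_j=\log q\sum_{n\in\Z}|\xi^n-1|^2\,\alpha(n\log q).
$$
The term $n=0$ vanishes, and $|\xi^{-n}-1|^2=q^{-n}|\xi^n-1|^2$. By Proposition \ref{Prop:count}, the right side equals
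\begin{equation}\label{eq:sum}
\sum_{n\ge1}\log q\cdot\#\Fix(F^n)\,\bigl(q^{-n}\alpha(-n\log q)+\alpha(n\log q)\bigr).
\end{equation}

Every orbit of the flow meets the copy $\cL\times\{1\}$ of $\cL$ in $S$, and returns to it exactly at the multiples of $\log q$. By \eqref{eq:cocycle},
$$
\phi^{\log q}[l,1]=[\psi_1^{\log q}(l),q^{-1}]=[\sigma\psi_1^{\log q}(l),1]=[F(l),1].
$$
So the primitive closed orbits of length $d\log q$ correspond bijectively to the $F$-orbits with $d$ elements. Such an orbit contributes $d$ points to $\Fix(F^n)$ if $d$ divides $n$, and none otherwise. Hence
\begin{equation}\label{eq:orbits}
\log q\cdot\#\Fix(F^n)=\sum_{(\gamma,k):\ kl(\gamma)=n\log q}l(\gamma).
\end{equation}
Substituting \eqref{eq:orbits} in \eqref{eq:sum} gives the sum over $\gamma$ and $k$ in part 3].

It remains to see that $\chi_\Lambda(\cF)=0$. The parallel frame $(\widehat\eta)_{\eta\in E_j}$ identifies the field of $L^2$ harmonic $j$-forms with $\binom2j$ copies of the field of $L^2$ harmonic functions. Thus $\chi_\Lambda(\cF)=(1-2+1)\beta_0=0$, and Theorem \ref{Thm:trace} is proved. \qed

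\subsection{Proof of Corollary \ref{Cor:genus}}

The number $\#Y(\F_{q^n})$ is the sum of the degrees of the closed points whose degree divides $n$. By \eqref{eq:orbits}, Proposition \ref{Prop:count} and \eqref{eq:key}, it equals $1-\xi^n-\bar\xi^{\,n}+q^n$. Therefore
$$
\zeta_Y(s)=\frac{(1-\xi q^{-s})(1-\bar\xi q^{-s})}{(1-q^{-s})(1-q^{1-s})}.
$$
For a curve of genus $g_Y$, the product $(1-q^{-s})(1-q^{1-s})\zeta_Y(s)$ is a polynomial of degree $2g_Y$ in $q^{-s}$ \cite[Theorem 5.9]{Ro02}. So $g_Y=1$. \qed

\end{document}
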